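\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[The cumulant characterization of c-bi-free independence]{A short proof of the cumulant characterization of conditionally bi-free independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 46L53.}
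\keywords{Conditionally bi-free independence, conditional $(\ell,r)$-cumulants, free products.}

\begin{abstract}
In this paper, a short proof is given of the theorem of Gu and Skoufranis that conditionally bi-free independence is equivalent to the vanishing of mixed $(\ell,r)$- and conditional $(\ell,r)$-cumulants. One linear map is shown to convert products of left and right operators on a free product space into words in ordinary conditionally free variables. The theorem then follows from its classical one-faced case, a proof of which is included. No diagrams, M\"obius functions, or results from bi-free probability are used.
\end{abstract}

\maketitle

\section{Introduction}

An independence in non-commutative probability can usually be described in two ways: by operators on a product space, and by the vanishing of mixed cumulants. For free independence the two descriptions were matched by Speicher \cite{S1994}. For conditionally free independence, which involves two functionals $(\varphi,\psi)$, this was done by Bo\.zejko, Leinert, and Speicher \cite{BLS1996}. Voiculescu \cite{V2014} defined bi-free independence by letting operators act on both sides of a free product space. Mastnak and Nica \cite{MN2015} proposed the corresponding cumulants, and Charlesworth, Nelson, and Skoufranis \cite{CNS2015} showed that they characterize it. Gu and Skoufranis \cite{GS2016} then introduced conditionally bi-free independence, which contains all of these notions. Their main theorem, \cite[Theorem 4.1]{GS2016}, is its cumulant characterization.

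The proof in \cite{GS2016} builds on the bi-free theorem. It expands each mixed moment over shaded diagrams, their lateral refinements, and their cappings. The resulting signed coefficients are then followed through a sequence of moves that connects the general case to the one-faced case of \cite{BLS1996}. The shortest alternative known to us can be assembled from Charlesworth's note \cite{C2019}. That note takes the theorem as known, but it contains three arguments that together reprove it without diagrams. A product rule for words whose maximal monochromatic $\chi$-intervals are centred is established on the free product space, by an induction with a strengthened hypothesis and a case distinction. The same rule is derived from the cumulants, by regrouping bi-non-crossing partitions. Finally, the rule is shown to determine all moments, by shifting the variables by roots of suitable polynomials.

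The purpose of this paper is to show that a single intertwining identity can do all of the two-faced work. Give each operator in a product $Z_1\cdots Z_n$ its own indeterminate $x_i$. Starting from $1$ and from $i=n$, multiply by $x_i$ on the left or on the right, according to the side on which $Z_i$ acts. This produces an ordinary word. Left and right multiplications commute, whereas left and right operators need not, so one might expect information to be lost. However, the subscripts remember the order in which the operators acted, and this order can be restored by sorting within each factor of the free product. Sorting yields a linear map that sends the word to $Z_1\cdots Z_n\xi$, and that makes the indeterminates conditionally free by construction. Thus every mixed two-faced cumulant \emph{is} a mixed one-faced cumulant of conditionally free variables. In comparison with \cite{C2019}, the calculation on the free product space needs no centring hypothesis, no sum over bi-non-crossing partitions has to be regrouped, and the argument with roots disappears.

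Several ingredients are due to others. The aim of reducing to one face is that of \cite{CNS2015,GS2016}, where the reduction is carried out on coefficients. Building a word from both ends is the double-ended queue mechanism of \cite{MN2015}. Left and right multiplication on a free product of algebras, and maps between free product spaces induced by maps of the factors, go back to \cite{V2014}. A different rearrangement of the operators, valid for centred words and due to Zhong, is sketched in \cite{C2019}. What we have not found in the literature is the sorting map and the resulting Lemma \ref{lem:unfold}.

Three sections follow this introduction. Section \ref{sec:prelims} collects what is needed about one face, and Section \ref{sec:defns} recalls the two definitions of conditionally bi-free independence. In Section \ref{sec:equiv}, their equivalence is proved in the full generality of \cite{GS2016}. A proof of the one-faced result that we use is also given there, so that the paper is self-contained.

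\section{Preliminaries}\label{sec:prelims}

Throughout, $[n]=\{1,\dots,n\}$ and $K$ is an arbitrary set, whose elements are called \emph{colours}. The notation $k_1\neq\cdots\neq k_m$ means that neighbouring colours differ. A \emph{two-state non-commutative probability space} $(\A,\varphi,\psi)$ consists of a complex unital algebra and two unital linear functionals on it. No positivity is assumed.

\subsection{Conditionally free independence}

\begin{defn}
Unital subalgebras $\{\B_k\}_{k\in K}$ of $(\B,\varphi,\psi)$ are \emph{c-free} if
\[
\psi(b_1\cdots b_m)=0\qand \varphi(b_1\cdots b_m)=\varphi(b_1)\cdots\varphi(b_m)
\]
whenever $m\geq1$, $k_1\neq\cdots\neq k_m$, and $b_j\in\B_{k_j}\cap\ker\psi$ for all $j$.
\end{defn}

For a finite totally ordered set $(S,\prec)$, let $\NC(S,\prec)$ be the set of its non-crossing partitions, and write $\NC(n)$ for $\NC([n],<)$. A block $V$ of such a partition is \emph{inner} if another block $W$ satisfies $\min W\prec\min V$ and $\max V\prec\max W$. Otherwise it is \emph{outer}. The \emph{free cumulants} $\kappa_n$ and the \emph{c-free cumulants} $\K_n$ are defined recursively by
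\begin{equation}\label{eq:one-faced}
\psi(b_1\cdots b_n)=\sum_{\pi\in\NC(n)}\kappa_\pi(b_1,\dots,b_n)\qand
\varphi(b_1\cdots b_n)=\sum_{\pi\in\NC(n)}\K_\pi(b_1,\dots,b_n).
\end{equation}
Here $\kappa_\pi$ is the product of $\kappa_{|V|}((b_1,\dots,b_n)|_V)$ over the blocks $V$ of $\pi$, and $\K_\pi$ is the same product with $\K_{|V|}$ in place of $\kappa_{|V|}$ for each outer block. If $\varphi=\psi$, then $\K_n=\kappa_n$.

We need one direction of \cite[Theorem 3.1]{BLS1996}. It is reproved in Subsection \ref{subsec:one-face}.

\begin{thm}[Bo\.zejko, Leinert, Speicher]\label{thm:BLS}
Let $\{\B_k\}_{k\in K}$ be c-free in $(\B,\varphi,\psi)$. If $\omega:[n]\to K$ is not constant and $b_i\in\B_{\omega(i)}$ for all $i$, then $\kappa_n(b_1,\dots,b_n)=\K_n(b_1,\dots,b_n)=0$.
\end{thm}

\subsection{Polynomials in coloured indeterminates}\label{subsec:poly}

Given $\omega:[n]\to K$, let $\cP=\bC\langle x_1,\dots,x_n\rangle$ and give $x_i$ the colour $\omega(i)$. Let $\cP_k$ be the unital subalgebra generated by the indeterminates of colour $k$. Suppose that complements $\cP_k=\bC1\oplus\cP_k^\circ$ have been chosen. A \emph{reduced product} is a product $p_1\cdots p_m$ with $p_j\in\cP^\circ_{k_j}$ and $k_1\neq\cdots\neq k_m$; we count $1$ as the empty reduced product. As in any free product of algebras, multiplication identifies
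\begin{equation}\label{eq:decomp}
\cP=\bC1\oplus\bigoplus_{m\geq1}\ \bigoplus_{k_1\neq\cdots\neq k_m}\cP_{k_1}^\circ\otimes\cdots\otimes\cP_{k_m}^\circ .
\end{equation}
Indeed, $\cP_k^\circ$ has a basis of elements $w-c_w1$, one for each non-empty word $w$ of colour $k$. The reduced products of these basis elements correspond bijectively to the words in $x_1,\dots,x_n$, and each equals its word plus a combination of shorter words. Hence they form a basis of $\cP$. For the same reason, a polynomial in some of the indeterminates is a linear combination of reduced products whose factors involve only those indeterminates.

\section{Two definitions of conditionally bi-free independence}\label{sec:defns}

The definitions in this section are those of \cite[Section 3]{GS2016}. We fix a family $\Gamma=\{(\A_{k,\ell},\A_{k,r})\}_{k\in K}$ of pairs of unital subalgebras of $(\A,\varphi,\psi)$.

\subsection{The definition by representations}

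A \emph{two-state vector space} $(\X_k,\X_k^\circ,\xi_k,\varphi_k)$ is a vector space $\X_k=\bC\xi_k\oplus\X_k^\circ$ together with a linear functional $\varphi_k$ such that $\varphi_k(\xi_k)=1$. It carries a second functional $\psi_k$, determined by $\psi_k(\xi_k)=1$ and $\ker\psi_k=\X_k^\circ$. The free product of a family of such spaces is
\[
\X=\bC\xi\oplus\bigoplus_{m\geq1}\ \bigoplus_{k_1\neq\cdots\neq k_m}\X_{k_1}^\circ\otimes\cdots\otimes\X_{k_m}^\circ ,
\]
with the functionals $\varphi_*$ and $\psi_*$ given by $\varphi_*(\xi)=\psi_*(\xi)=1$ and, for $y_j\in\X_{k_j}^\circ$,
\begin{equation}\label{eq:product-states}
\psi_*(y_1\otimes\cdots\otimes y_m)=0\qand
\varphi_*(y_1\otimes\cdots\otimes y_m)=\varphi_{k_1}(y_1)\cdots\varphi_{k_m}(y_m).
\end{equation}
The algebra $\cL(\X)$ of linear operators on $\X$ is equipped with $\varphi_\xi(Z)=\varphi_*(Z\xi)$ and $\psi_\xi(Z)=\psi_*(Z\xi)$.

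Let $\X(\ell,k)$ be the sum of $\bC\xi$ and the summands with $k_1\neq k$, and let $\X(r,k)$ be the sum of $\bC\xi$ and the summands with $k_m\neq k$. Concatenation of tensors, with $\xi_k$ and $\xi$ read as empty tensors, gives isomorphisms $V_k:\X_k\otimes\X(\ell,k)\to\X$ and $W_k:\X(r,k)\otimes\X_k\to\X$. For $T\in\cL(\X_k)$, set
\[
\lambda_k(T)=V_k(T\otimes I)V_k^{-1}\qand\rho_k(T)=W_k(I\otimes T)W_k^{-1}.
\]
We identify $\X_k$ with $\bC\xi\oplus\X_k^\circ\subseteq\X$. On this subspace, $\lambda_k(T)$ and $\rho_k(T)$ both act as $T$, while $\varphi_*$ and $\psi_*$ restrict to $\varphi_k$ and $\psi_k$.

Given $\chi:[n]\to\{\ell,r\}$, $\omega:[n]\to K$, and $T_i\in\cL(\X_{\omega(i)})$, we write
\begin{equation}\label{eq:Z}
Z_i=\begin{cases}\lambda_{\omega(i)}(T_i)&\text{if }\chi(i)=\ell,\\ \rho_{\omega(i)}(T_i)&\text{if }\chi(i)=r.\end{cases}
\end{equation}

\begin{defn}\label{defn:cbf}
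The family $\Gamma$ is \emph{c-bi-free} if there are two-state vector spaces $\{(\X_k,\X_k^\circ,\xi_k,\varphi_k)\}_{k\in K}$ and unital homomorphisms $\ell_k:\A_{k,\ell}\to\cL(\X_k)$ and $r_k:\A_{k,r}\to\cL(\X_k)$ such that
\begin{equation}\label{eq:cbf}
\psi(a_1\cdots a_n)=\psi_\xi(Z_1\cdots Z_n)\qand\varphi(a_1\cdots a_n)=\varphi_\xi(Z_1\cdots Z_n)
\end{equation}
for all $n$, $\chi$, $\omega$, and $a_i\in\A_{\omega(i),\chi(i)}$. Here $Z_i$ is formed from $T_i=\ell_{\omega(i)}(a_i)$ if $\chi(i)=\ell$, and from $T_i=r_{\omega(i)}(a_i)$ if $\chi(i)=r$.
\end{defn}

\subsection{The definition by cumulants}

A map $\chi:[n]\to\{\ell,r\}$ determines a total order $\prec_\chi$ on $[n]$: first come the elements of $\chi^{-1}(\{\ell\})$ in increasing order, and then those of $\chi^{-1}(\{r\})$ in decreasing order. Equivalently,
\begin{equation}\label{eq:order}
\text{for } i<j,\qquad i\prec_\chi j\iff\chi(i)=\ell .
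\end{equation}
In particular, the order determined by $\chi|_S$ on a subset $S$ is the restriction of $\prec_\chi$. The elements of $\NC([n],\prec_\chi)$ are the \emph{bi-non-crossing partitions}. Their inner and outer blocks are called interior and exterior in \cite{GS2016}.

For $a_1,\dots,a_n\in\A$ and $S\subseteq[n]$, let $a_S$ be the product of the $a_i$ with $i\in S$, taken in the usual order of the subscripts. The \emph{$(\ell,r)$-cumulants} $\kappa_\chi$ and the \emph{c-$(\ell,r)$-cumulants} $\K_\chi$ are defined by requiring that the numbers
\[
\kappa(S)=\kappa_{\chi|_S}((a_1,\dots,a_n)|_S)\qand\K(S)=\K_{\chi|_S}((a_1,\dots,a_n)|_S)
\]
satisfy, for every non-empty $S\subseteq[n]$,
\begin{equation}\label{eq:two-faced}
\psi(a_S)=\sum_{\pi\in\NC(S,\prec_\chi)}\ \prod_{V\in\pi}\kappa(V)\qand
\varphi(a_S)=\sum_{\pi\in\NC(S,\prec_\chi)}\ \prod_{V\text{ inner}}\kappa(V)\prod_{V\text{ outer}}\K(V).
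\end{equation}
The one-block partition contributes $\kappa(S)$ to the first sum and $\K(S)$ to the second, and all other terms involve only proper subsets of $S$. So the system \eqref{eq:two-faced} has a unique solution, and $\kappa(S)$ and $\K(S)$ depend only on the order $\prec_\chi$ and on the left-hand sides indexed by subsets of $S$.

\begin{defn}
The family $\Gamma$ is \emph{combinatorially c-bi-free} if
\[
\kappa_\chi(a_1,\dots,a_n)=\K_\chi(a_1,\dots,a_n)=0
\]
for all $n\geq2$, all $\chi:[n]\to\{\ell,r\}$, all non-constant $\omega:[n]\to K$, and all $a_i\in\A_{\omega(i),\chi(i)}$.
\end{defn}

\section{Equivalence of the two definitions}\label{sec:equiv}

This section is devoted to the following result.

\begin{thm}[Gu, Skoufranis]\label{thm:main}
Let $\Gamma$ be a family of pairs of unital subalgebras of a two-state non-commutative probability space. Then $\Gamma$ is c-bi-free if and only if $\Gamma$ is combinatorially c-bi-free.
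\end{thm}

\subsection{Unfolding a product of left and right operators}

Fix two-state vector spaces $\X_k$, maps $\chi$ and $\omega$ on $[n]$, and arbitrary operators $T_i\in\cL(\X_{\omega(i)})$. Define $Z_i$ by \eqref{eq:Z}, and let $\cP$ and $\cP_k$ be as in Subsection \ref{subsec:poly}. For $S\subseteq[n]$, the product $Z_S$ is taken in the usual order, as above. In contrast, we let $x^S$ denote the product of the $x_i$ with $i\in S$ \emph{in the order $\prec_\chi$}. Empty products equal $1$.

\begin{lem}\label{lem:unfold}
There is a linear map $\Theta:\cP\to\X$ with $\Theta(1)=\xi$ such that
\begin{enumerate}[$\qquad(1)$]
\item the subalgebras $\{\cP_k\}_{k\in K}$ are c-free in $(\cP,\varphi_*\circ\Theta,\psi_*\circ\Theta)$, and
\item $\Theta(x^S)=Z_S\xi$ for every $S\subseteq[n]$.
\end{enumerate}
\end{lem}

\begin{proof}
Define linear maps $\theta_k:\cP_k\to\X_k$ by $\theta_k(1)=\xi_k$ and
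\[
\theta_k(x_{j_1}\cdots x_{j_m})=T_{i_1}\cdots T_{i_m}\xi_k,
\]
where $i_1\leq\cdots\leq i_m$ is the list $j_1,\dots,j_m$ after sorting. If $\omega(i)=k$ and $p\in\cP_k$ involves only $x_{i+1},\dots,x_n$, then sorting puts $i$ first, so
\begin{equation}\label{eq:sort}
\theta_k(x_ip)=T_i\theta_k(p)=\theta_k(px_i).
\end{equation}
Let $\cP_k^\circ=\ker(\psi_k\circ\theta_k)$, so that $\theta_k(\cP_k^\circ)\subseteq\X_k^\circ$. Using \eqref{eq:decomp}, define $\Theta$ on reduced products by
\[
\Theta(1)=\xi\qand\Theta(p_1\cdots p_m)=\theta_{k_1}(p_1)\otimes\cdots\otimes\theta_{k_m}(p_m).
\]
Then $\Theta$ extends each $\theta_k$. Hence $\cP_k\cap\ker(\psi_*\circ\Theta)=\cP_k^\circ$, and (1) follows at once from \eqref{eq:product-states}.

For (2), let $k=\omega(i)$. We claim that every polynomial $u$ in $x_{i+1},\dots,x_n$ satisfies
\begin{equation}\label{eq:intertwine}
\Theta(x_iu)=\lambda_k(T_i)\Theta(u)\qand\Theta(ux_i)=\rho_k(T_i)\Theta(u).
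\end{equation}
By linearity, we may assume that $u$ is a reduced product with factors in these indeterminates. Write $u=pq$, where $p$ is the first factor of $u$ if there is one and it has colour $k$, and $p=1$ otherwise. Then $q$ is a reduced product that does not begin with colour $k$. Consequently
\[
\Theta(fq)=V_k\big(\theta_k(f)\otimes\Theta(q)\big)\quad\text{for all }f\in\cP_k,
\]
since this holds by definition for $f=1$ and for $f\in\cP_k^\circ$. Taking $f=x_ip$ and $f=p$, and using \eqref{eq:sort}, we get
\[
\Theta(x_iu)=V_k\big(T_i\theta_k(p)\otimes\Theta(q)\big)=\lambda_k(T_i)\Theta(u).
\]
The second identity in \eqref{eq:intertwine} is the mirror image: split off the last factor, and use $W_k$ and the other half of \eqref{eq:sort}.

Finally, let $S$ be non-empty, let $i$ be its least element in the usual order, and put $S'=S\setminus\{i\}$. By \eqref{eq:order}, $x^S=x_ix^{S'}$ if $\chi(i)=\ell$, and $x^S=x^{S'}x_i$ if $\chi(i)=r$. Thus \eqref{eq:intertwine} gives $\Theta(x^S)=Z_i\Theta(x^{S'})$, and (2) follows by induction on $|S|$.
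\end{proof}

\begin{exam}
Let $\chi=(r,\ell,\ell)$ and $\omega=(1,1,2)$. Suppose that $T_1\xi_1,T_2\xi_1\in\X_1^\circ$, and let $c=\psi_2(T_3\xi_2)$. Then $x^{[3]}=x_2x_3x_1=c\,x_2x_1+x_2(x_3-c)x_1$, so
\[
Z_1Z_2Z_3\xi=c\,T_1T_2\xi_1+T_2\xi_1\otimes(T_3\xi_2-c\xi_2)\otimes T_1\xi_1 .
\]
In the first term the left and right operators of colour $1$ have met, and sorting has put them in the correct order.
\end{exam}

\subsection{Proof of the equivalence}

\begin{prop}\label{prop:model}
If $\omega$ is not constant, then $\kappa_\chi(Z_1,\dots,Z_n)=\K_\chi(Z_1,\dots,Z_n)=0$ in $(\cL(\X),\varphi_\xi,\psi_\xi)$.
\end{prop}

\begin{proof}
For non-empty $S\subseteq[n]$, consider the free and c-free cumulants of the letters of the word $x^S$ in $(\cP,\varphi_*\circ\Theta,\psi_*\circ\Theta)$. By \eqref{eq:one-faced}, these numbers solve the system \eqref{eq:two-faced} with left-hand sides $\psi_*(\Theta(x^S))$ and $\varphi_*(\Theta(x^S))$. By Lemma \ref{lem:unfold}(2), those left-hand sides equal $\psi_\xi(Z_S)$ and $\varphi_\xi(Z_S)$. The solution is unique, so if $x^{[n]}=x_{s_1}\cdots x_{s_n}$, then
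\[
\kappa_\chi(Z_1,\dots,Z_n)=\kappa_n(x_{s_1},\dots,x_{s_n})\qand
\K_\chi(Z_1,\dots,Z_n)=\K_n(x_{s_1},\dots,x_{s_n}).
\]
Both vanish by Lemma \ref{lem:unfold}(1) and Theorem \ref{thm:BLS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Gamma$ is c-bi-free, and let $a_i\in\A_{\omega(i),\chi(i)}$. By \eqref{eq:cbf}, the elements $a_S$ and $Z_S$ have the same values under both functionals, for every $S\subseteq[n]$. Hence $(a_1,\dots,a_n)$ and $(Z_1,\dots,Z_n)$ have the same cumulants. By Proposition \ref{prop:model}, $\Gamma$ is combinatorially c-bi-free.

Conversely, suppose that $\Gamma$ is combinatorially c-bi-free. For every $k$, take $(\X_k,\X_k^\circ,\xi_k,\varphi_k)=(\A,\ker\psi,1,\varphi)$, and let both $\ell_k$ and $r_k$ act by left multiplication. Let $a_i\in\A_{\omega(i),\chi(i)}$, and form $Z_i$ as in Definition \ref{defn:cbf}. If $\omega$ is constant on $S$ with value $k$, then $Z_S\xi=a_S\in\X_k$, so $\psi_\xi(Z_S)=\psi(a_S)$ and $\varphi_\xi(Z_S)=\varphi(a_S)$. The same is true of all subsets of $S$, so the two tuples have the same $\kappa(S)$ and $\K(S)$. If $\omega$ is not constant on $S$, then $\kappa(S)=\K(S)=0$ for both tuples, by hypothesis for the $a_i$ and by Proposition \ref{prop:model} for the $Z_i$. Thus all cumulants agree, and \eqref{eq:two-faced} with $S=[n]$ yields \eqref{eq:cbf}.
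\end{proof}

\subsection{The one-faced case}\label{subsec:one-face}

For completeness, we prove the classical result used above. The device of summing over an enclosed interval is standard; compare \cite{S1994,BLS1996} and, for two faces, \cite{C2019}.

\begin{proof}[Proof of Theorem \ref{thm:BLS}]
Pulling the functionals back along the homomorphism $x_i\mapsto b_i$, we may assume that $\B=\cP$, $\B_k=\cP_k$, and $b_i=x_i$. Put $\cP_k^\circ=\cP_k\cap\ker\psi$. Define a linear functional $F$ on $\cP$ with $F(1)=1$ as follows: for a word $w$, let $F(w)$ be the sum of $\K_\pi$, evaluated on the letters of $w$, over the non-crossing partitions $\pi$ whose blocks are all monochromatic.

We claim that $F=\varphi$. By \eqref{eq:decomp} and c-freeness, it suffices to show that $F(p_1\cdots p_m)=\varphi(p_1)\cdots\varphi(p_m)$ for every reduced product. Expand each $p_j$ into words $w_j$, allowing the empty word. Then $F(p_1\cdots p_m)$ becomes a sum indexed by $w_1,\dots,w_m$ and a partition $\pi$ of the positions in $w_1\cdots w_m$. Call $(i,j)$, with $i<j$, a \emph{link} of such a term if two consecutive elements of some block lie in $w_i$ and $w_j$. Group the terms by their set $L$ of links.

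If $L$ is empty, the words $w_j$ are partitioned independently, and the group sums to $\varphi(p_1)\cdots\varphi(p_m)$ by \eqref{eq:one-faced}. Otherwise, fix $(i,j)\in L$ with $j-i$ minimal. Blocks are monochromatic and $k_i\neq k_{i+1}$, so $j\geq i+2$. In each term of the group, a block that meets $w_{i+1}$ lies strictly between two elements realizing the link $(i,j)$, because $\pi$ is non-crossing. Such a block is therefore inner. It is also contained in $w_{i+1}$, since otherwise it would create a shorter link. Hence $w_{i+1}$ and its non-crossing partition can be varied freely, without changing $L$ or which of the other blocks are inner. Summing over these choices first produces the factor $\psi(p_{i+1})=0$, by \eqref{eq:one-faced}. This proves the claim.

Comparing $F=\varphi$ with \eqref{eq:one-faced}, we see that for every word, the sum of $\K_\pi$ over the non-crossing $\pi$ having a block of more than one colour is zero. The $\cP_k$ are also c-free for the pair $(\psi,\psi)$, so the same holds for $\kappa_\pi$. Now induct on the length of a word that is not monochromatic. In each of the two sums, every term other than the one-block term contains a shorter mixed cumulant, and so vanishes. Hence the one-block terms vanish as well.
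\end{proof}

\subsection{Further consequences}

\begin{rem}
By Theorem \ref{thm:main}, the moments of a c-bi-free family are given by \eqref{eq:two-faced} with the sums restricted to partitions into monochromatic blocks. They are therefore determined by the distributions of the individual pairs, independently of the spaces chosen in Definition \ref{defn:cbf}. Taking $\varphi=\psi$ and $\varphi_k=\psi_k$ throughout recovers the cumulant characterization of bi-free independence \cite[Theorem 4.3.1]{CNS2015}, which was not used above.
\end{rem}

\begin{rem}
The calculation on the free product space in \cite[Section 3]{C2019} is a special case of Lemma \ref{lem:unfold}. Let $J_1,\dots,J_m$ be the maximal monochromatic intervals of $([n],\prec_\chi)$, listed in order, with colours $k_1,\dots,k_m$. If $T_{J_j}\xi_{k_j}\in\X_{k_j}^\circ$ for every $j$, then $x^{[n]}=x^{J_1}\cdots x^{J_m}$ is already a reduced product. Hence
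\[
Z_1\cdots Z_n\xi=T_{J_1}\xi_{k_1}\otimes\cdots\otimes T_{J_m}\xi_{k_m}.
\]
\end{rem}

\end{document}
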